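\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}{Question}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\rk}{rk}

\title{Tight Bounds for Online Multi-Agent Contracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal assembles a team from $n$ agents who arrive one at a time, each available independently with a known probability. An agent's share of the project's value must be fixed on arrival, and the agent may later shirk. A policy is \emph{safe} if everyone it hires is willing to work in the final team. How much of the offline optimum can the principal secure? D\"utting, Feldman, Gal-Tzur and Kesselheim gave a constant-competitive policy for submodular values. They proved super-constant lower bounds for safe policies and for XOS values, and asked for the largest class on which safe policies are constant-competitive.

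We determine the optimal competitive ratio up to constant factors, with and without safety, for four standard classes of value functions. For safe policies it is constant for gross substitutes, $\Theta(\log n/\log\log\log n)$ for submodular, and $\Theta(n)$ for XOS and subadditive functions. For unrestricted policies it is $\Theta(\log^2 n/\log\log n)$ for XOS and $\Theta(\sqrt n)$ for subadditive functions. The previous lower bound for XOS was $\Omega(\log\log n/\log\log\log n)$.

Our policies build on the argument by which Aharoni, Hoefer and Talgam-Cohen bound the offline gap between welfare and utility. As a result, the utility they earn is competitive even with the optimal feasible welfare.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A principal who cannot observe effort motivates a team by giving its members shares in the outcome. The share a member requires depends on the rest of the team: the less his work adds to theirs, the more he must be promised. A principal who sees all candidates at once can choose the team first and compute the shares afterwards.

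When candidates arrive over time, shares must be promised before the team is known. Later hires may then make an earlier one redundant, and the colleagues who would have made him useful may never appear. D\"utting, Feldman, Gal-Tzur and Kesselheim~\cite{DFGK} model this difficulty in the style of prophet inequalities. \emph{This paper determines what it costs the principal.}

\paragraph{Setting.}
There are $n$ agents and a value function $f:2^{[n]}\to\mathbb R_+$. Agent $i$ has cost $c_i$ for working and is \emph{active} with probability $p_i$, independently of the others. When an active agent arrives, the principal irrevocably offers him a share $\alpha_i\ge0$. After the last arrival the agents play an equilibrium. If the set $S$ works, the principal receives $(1-\sum_i\alpha_i)f(S)$. She is compared with a prophet who knows the active set in advance.

A policy is \emph{safe} if the agents with positive shares always form an equilibrium. For submodular $f$ this makes working a dominant strategy, so that a hired agent can start immediately~\cite{DFGK}.

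\subsection{Research Questions}

It is shown in~\cite{DFGK} that safe policies are constant-competitive for weighted matroid rank functions, and lose a factor $\Omega(\log n/(\log\log n)^2)$ for coverage functions. The first half of the following question is posed there.

\begin{question}[Safe policies]\label{q:safe}
What is the largest class of value functions for which safe policies are constant-competitive? How much do they lose beyond it?
\end{question}

Without safety, \cite{DFGK} obtain a constant ratio for submodular functions and a lower bound of $\Omega(\log\log n/\log\log\log n)$ for XOS functions. This leaves a wide range below the ratio $O(n)$ obtained by hiring one agent.

\begin{question}[Unrestricted policies]\label{q:general}
What is the optimal competitive ratio beyond submodular value functions?
\end{question}

\subsection{Our Contribution}

We answer both questions for the hierarchy gross substitutes $\subsetneq$ submodular $\subsetneq$ XOS $\subsetneq$ subadditive; see Table~\ref{tab:main}. The results concern the cost of deciding online. We make no claims about running time and do not optimize constants.

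\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|l||l|l|}
\hline
 & \textbf{Safe policies} & \textbf{Unrestricted policies}\\
\hline\hline
\textbf{Gross substitutes} & $\Theta(1)$, Thm.~\ref{thm:gs} & $\Theta(1)$, \cite{DFGK}\\ \hline
\textbf{Submodular} & $\Theta\big(\frac{\log n}{\log\log\log n}\big)$, Thm.~\ref{thm:sm} & $\Theta(1)$, \cite{DFGK}\\ \hline
\textbf{XOS} & $\Theta(n)$, Prop.~\ref{prop:linear} & $\Theta\big(\frac{\log^2 n}{\log\log n}\big)$, Thm.~\ref{thm:xos}\\ \hline
\textbf{Subadditive} & $\Theta(n)$, Prop.~\ref{prop:linear} & $\Theta(\sqrt n)$, Prop.~\ref{prop:sa}\\ \hline
\end{tabular}
\caption{\footnotesize Optimal competitive ratios. The two columns answer Questions~\ref{q:safe} and~\ref{q:general}. Our upper bounds hold against the prophet's feasible welfare, and our lower bounds hold against the prophet's utility.}
\label{tab:main}
\end{table}

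\paragraph{The common first step.}
Aharoni, Hoefer and Talgam-Cohen~\cite{AHT} prove that for XOS functions the optimal utility is a constant fraction of the optimal welfare of a \emph{feasible} team, one whose required shares sum to at most~$1$. Their argument uses feasibility twice. A feasible team has at most one expensive member, and the square roots of its costs have a small sum. The team can therefore be scaled down until it is profitable. We apply this argument to the prophet's random team and obtain shares that can be fixed before anyone arrives (Lemma~\ref{lem:shares}). What remains is to choose who receives them.

\paragraph{Results in Table~\ref{tab:main} for safe policies.}
For gross substitutes, we find prices at which a good distribution over teams is supported on demand sets. The subsets of these sets form a matroid, and each of them is safe to hire. Thus gross substitutes is the largest class in the hierarchy with a constant ratio.

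For submodular functions, we sort the agents into $O(\log n)$ levels by contribution and show that a constant fraction of any one level can be collected safely. A principal who collects so little can afford to overpay her agents by a large factor. We show that this gains her a further factor of order $\log\log\log n$. A coverage instance shows that she can gain no more.

\paragraph{Results in Table~\ref{tab:main} for unrestricted policies.}
For XOS, the upper bound follows from the fixed shares and a known prophet inequality for downward-closed families. The main work is the lower bound. The principal is not bound by a feasibility constraint of that kind: she can make offers to many incompatible teams and let the equilibrium choose among them. We limit this hedging with a list-recoverable code.

\paragraph{Paper organization.}
Section~\ref{sec:model} gives the model and Section~\ref{sec:shares} constructs the fixed shares. Sections~\ref{sec:gs} and~\ref{sec:sm} treat safe policies for gross substitutes and submodular functions. Section~\ref{sec:xos} treats XOS, and Section~\ref{sec:poly} proves the polynomial entries of the table. The appendices contain standard facts and proofs of two known lemmas.

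\subsection{Related Work}

Team contracts with hidden binary actions were introduced to computer science in~\cite{BFNW}, and studied for complement-free value functions in~\cite{DEFK}.

\paragraph{Relation to multi-agent contracts.}
Prices proportional to $\sqrt{c_i}$ originate in~\cite{DEFK}. Their use against feasible welfare is from~\cite{AHT}, and related guarantees under budgets appear in~\cite{FGPS}. The submodular policy of~\cite{DFGK} also uses such prices, together with a split into large and small agents and a concentration bound. Section~\ref{sec:shares} combines these ideas. Our coverage instance starts from the laminar instance of~\cite{DFGK}, which is related to lower bounds for interval selection~\cite{GHKSV}. Our subadditive instance uses a jump in value at a threshold, as do the offline examples of~\cite{DEFK,AHT}.

\paragraph{Relation to prophet inequalities.}
For additive values under a downward-closed constraint, Rubinstein~\cite{Rub} proved a ratio of $O(\log n)$ for binary values and $O(\log^2n)$ in general; see~\cite{RS17} for combinatorial objectives. Zhang~\cite{Zhang} improved both bounds by a factor $\log\log n$. We use his binary bound (Lemma~\ref{lem:binary}) and claim nothing new about that problem. Rubinstein and Singla~\cite{RS26} proved a lower bound of $\Omega((\log n/\log\log n)^2)$ using a tree of codewords in which light elements arrive first. Our XOS instance has the same architecture. It replaces their distance property by list recovery, and allots symbols to ancestors in the manner of priority encoding~\cite{ABELS}.

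\paragraph{Additional works.}
We use the online contention resolution scheme of~\cite{FSZ}, and a decoupling argument from stochastic probing~\cite{BSZ}. Sampling through ratios of partition functions is classical~\cite{JVV}, and maximum-entropy distributions are used for online contention resolution in~\cite{ANN}. A non-Bayesian model of online contracts, in which agents can be dismissed, is due to Lavi et al.\ and is discussed in~\cite{DFGK}.

\section{Model}\label{sec:model}

\paragraph{Instance.}
An instance consists of a monotone function $f:2^{[n]}\to\mathbb R_+$ with $f(\emptyset)=0$, costs $c_i>0$, and probabilities $p_i$, all known to the principal. Agents arrive in the order $1,\dots,n$, and $A$ denotes the random set of active agents. Scaling $f$ and $c$ together changes no ratio, so we do not require $f\le1$. The classes of value functions are defined in Appendix~\ref{app:facts}.

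We write $f(i:S)=f(S\cup i)-f(S\setminus i)$ and $f(S\mid X)=f(S\cup X)-f(X)$. For a vector $x$ we write $x(S)=\sum_{i\in S}x_i$ and $x^S=\prod_{i\in S}x_i$. Downward-closed families always contain $\emptyset$.

\paragraph{Policies.}
A policy, possibly randomized, offers each active agent a share $\alpha_i\in[0,1]$ based on the history. The agent is \emph{hired} if $\alpha_i>0$. A set $S\subseteq A$ is an \emph{equilibrium} if $\alpha_if(i:S)\ge c_i$ for $i\in S$ and $\alpha_if(i:S)\le c_i$ for $i\in A\setminus S$. As in~\cite{DFGK}, the equilibrium best for the principal is played. The policy is \emph{safe} if the final set $W$ of hired agents always satisfies $\alpha_if(i:W)\ge c_i$ for all $i\in W$.

\paragraph{Benchmarks.}
The total share required by a team $S$ is $\rho(S)=\sum_{i\in S}c_i/f(i:S)$, and $S$ is \emph{feasible} if $\rho(S)\le1$. Its utility is $g(S)=(1-\rho(S))f(S)$ and its welfare is $w(S)=f(S)-c(S)\ge g(S)$. Let
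\[
\OPT=\E\max_{S\subseteq A}g(S),\qquad V=\E\max_{S\subseteq A,\ \rho(S)\le1}w(S),\qquad B=\E\max_{S\subseteq A,\ |S|\le1}w(S).
\]
The competitive ratio of a policy is $\OPT$ divided by its expected utility. Since $V\ge\OPT$, it suffices to prove upper bounds against $V$, which we assume to be positive. In lower bounds we may add agents who are never active, so we only need instances with at most $n$ agents.

We record two known observations. The first is Fact~\ref{fact:prophet}, with the share $c_i/f(i)$ offered to the selected agent. The second holds because adding or removing one agent cannot improve a maximizer; see~\cite{DDPP}.

\begin{observation}\label{obs:single}
Some safe policy hires at most one agent and earns at least $B/2$.
\end{observation}

\begin{observation}\label{obs:potential}
If $W$ is the set of hired agents, then every maximizer of $f(S)-\sum_{i\in S}c_i/\alpha_i$ over $S\subseteq W$ is an equilibrium.
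\end{observation}

\section{From Feasible Teams to Fixed Shares}\label{sec:shares}

In this section we show that, unless one agent suffices, the prophet loses only a constant factor by using shares that do not depend on $A$. Define a price and a share for each agent:
\[
q_i=\tfrac14\sqrt{c_iV},\qquad a_i=\frac{c_i}{q_i}=\frac{16\,q_i}{V}.
\]
An agent with share $a_i$ is willing to work exactly when his marginal contribution is at least $q_i$. For $\tau\ge0$, let $N(\tau)=\{i:2c_i\le f(i)\le\tau\}$.

\begin{lemma}\label{lem:shares}
Let $f$ be XOS, let $0<\eps\le2^{-11}$, and suppose $B\le\eps V/4$. Put $N=N(\eps V)$. Then $a_i\le1/16$ for all $i\in N$, and there is a team $T=T(A)\subseteq A\cap N$ such that
\[
a(T)\le\tfrac18\quad\text{and}\quad q(T)\le\tfrac12f(T)\quad\text{always},\qquad\text{and}\qquad\E f(T)\ge V/256 .
\]
\end{lemma}

The proof begins by discarding the agents outside $N$. Let $S^*\subseteq A$ be a feasible team of maximum welfare.

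\begin{lemma}\label{lem:light}
If $f$ is subadditive and $\tau\ge4B$, then $\E f(S^*\cap N(\tau))\ge V-5B$.
\end{lemma}

\begin{proof}
Call $i$ \emph{expensive} if $2c_i>f(i)$, and \emph{heavy} if $2c_i\le f(i)$ and $f(i)>\tau$. Since $f(i:S^*)\le f(i)$, an expensive agent requires a share above $1/2$, so $S^*$ contains at most one. By subadditivity,
\[
V\le B+\sum_{i\text{ heavy}}p_if(i)+\E f(S^*\cap N(\tau)).
\]
A heavy agent has $w(i)\ge f(i)/2>2B$, so with probability at least $1/2$ none is active. Hence a heavy agent $i$ is the only active heavy agent with probability at least $p_i/2$. This gives $B\ge\frac14\sum_{i\text{ heavy}}p_if(i)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shares}]
For $i\in N$ we have $a_i=4\sqrt{c_i/V}\le\sqrt{8\eps}\le1/16$. Let $S=S^*\cap N$. Lemma~\ref{lem:light} gives $\E f(S)\ge3V/4$. By Cauchy--Schwarz, feasibility of $S^*$ and Fact~\ref{fact:marginals},
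\[
\Big(\sum_{i\in S}\sqrt{c_i}\Big)^2\le\sum_{i\in S}\frac{c_i}{f(i:S^*)}\cdot\sum_{i\in S}f(i:S^*)\le f(S).
\]
Thus $q(S)\le\frac14\sqrt{Vf(S)}\le(V+f(S))/8$. Let $X(A)$ be the maximum of $f/2-q$ over subsets of $A\cap N$. Then $\E X\ge\frac38\E f(S)-V/8\ge V/8$.

Let $T_0$ attain $X(A)$, and let $h$ be a clause of $f$ with $h(T_0)=f(T_0)$. The numbers $h_i/2-q_i$ for $i\in T_0$ are nonnegative by optimality. They are at most $\eps V/2$, and they sum to $X(A)$. Removing $i$ from $A$ lowers $X$ by at most $h_i/2-q_i$ if $i\in T_0$, and does not change it otherwise. Fact~\ref{fact:es} gives $\mathrm{Var}\,X\le(\eps V/2)\,\E X$. By Chebyshev's inequality, $\Pr[X<\frac12\E X]\le16\eps\le1/2$.

If $X<V/16$, put $T=\emptyset$. Otherwise $f(T_0)\ge V/8$, and we put $T=T_0$ if $a(T_0)\le1/8$. In the remaining case choose $T\subseteq T_0$ with $1/16\le a(T)\le1/8$, so that $2q(T)=Va(T)/8\ge V/128$. In every case $f(T)\ge h(T)\ge2q(T)$, and with probability at least $1/2$ we have $f(T)\ge V/128$.
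\end{proof}

Whenever we apply Lemma~\ref{lem:shares}, we write $x_i=\Pr[i\in T]\le p_i$.

\section{Safe Policies for Gross Substitutes}\label{sec:gs}

\begin{theorem}\label{thm:gs}
For every instance with a gross substitutes value function, some safe policy earns at least $2^{-14}V$.
\end{theorem}

Given prices $r\in\mathbb R^N$, call a subset of $N$ \emph{demanded} if it maximizes $f-r$ over subsets of $N$. We use a form of the known matroid structure of demand~\cite{GS,FY}, proved in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:matroid}
If $f$ is gross substitutes, then the subsets of demanded sets are the independent sets of a matroid.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:gs}]
Let $\eps=2^{-11}$. If $B>\eps V/4$, use Observation~\ref{obs:single}. Otherwise apply Lemma~\ref{lem:shares}. Among distributions on subsets of $N$ with marginals at most $x$, let $\mu$ maximize the expectation of $f-q$. The distribution of $T$ is a candidate, so $\E_\mu f\ge V/512$. By linear programming duality there are multipliers $\lambda\ge0$ such that every set in the support of $\mu$ is demanded at prices $r=q+\lambda$. Let $\cI$ be the matroid of Lemma~\ref{lem:matroid} at these prices.

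Let $y$ be half the marginal vector of $\mu$, and let $\cF\subseteq\cI$ be the family given by Fact~\ref{fact:ocrs} for $y$. The policy puts each active agent $i\in N$ into a set $R$ with probability $y_i/p_i$. It maintains a hired set $W$, and hires $i\in R$ at share $a_i$ if $W\cup i\in\cF$ and $a(W\cup i)\le1/2$.

The final $W$ lies in a demanded set $D$. Hence $f(i:W)\ge f(i:D)\ge r_i\ge q_i$ for all $i\in W$, and the policy is safe.

An agent $i\in R$ is hired whenever he is selectable in the sense of Fact~\ref{fact:ocrs} and $a(R\setminus i)\le1/4$. The first event has probability at least $1/2$. The second has probability at least $3/4$, because $\E\,a(R)\le1/16$. Their indicators and $f(i:R\cap[i-1])$ are nonincreasing functions of $R\setminus i$. By submodularity and Fact~\ref{fact:harris},
\[
\E f(W)\ge\E\sum_{i\in W}f(i:R\cap[i-1])\ge\tfrac38\sum_iy_i\,\E f(i:R\cap[i-1])=\tfrac38\,\E f(R).
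\]
Fact~\ref{fact:gap}, applied to the equal mixture of $\mu$ and $\emptyset$, gives $\E f(R)\ge\frac12(1-1/e)\,\E_\mu f$. The principal keeps at least half the value, so she earns at least $\frac3{32}(1-1/e)V/512\ge2^{-14}V$.
\end{proof}

\section{Safe Policies for Submodular}\label{sec:sm}

\begin{theorem}\label{thm:sm}
For every instance with a submodular value function, some safe policy earns $\Omega(V\log\log\log n/\log n)$. There are instances with coverage functions on which every safe policy earns $O(\OPT\log\log\log n/\log n)$.
\end{theorem}

\paragraph{Overview.}
We sort the agents into about $\log n$ levels and look for a gain of $s\approx\log\log\log n$ over a single level. There are three cases. Some agents are worth $s$ times more when the other levels are absent, and then one level suffices. Some are almost never made redundant by nearby levels, and then $s$ consecutive levels can be hired together. Many of the remaining agents add almost nothing to a fixed set of moderate value. That set bounds in advance the harm they can do to others, so a sparse selection of their levels can be hired together.

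\subsection{Levels}

Assume $n$ is large; bounded $n$ is covered by Proposition~\ref{prop:linear}. Let $L=\lceil\log_2n\rceil$, and let $s$ be the largest integer for which
\[
D=s\,16^s\qquad\text{and}\qquad K=8^D\qquad\text{satisfy}\qquad K\le\sqrt L .
\]
Then $s=\Theta(\log\log\log n)$. Put $\eps=s/L$, and let $U$ be the supremum of the expected utility of safe policies. Our goal is $U=\Omega(\eps V)$. By Observation~\ref{obs:single} we may assume that Lemma~\ref{lem:shares} applies. Let $R$ contain each $i\in N$ independently with probability $x_i$, independently of $T$, and put $F(S)=\E f(R\cap S)$.

We build an ordered set $C\subseteq N$ in phases $\ell=1,\dots,L$, with thresholds $u_\ell=2^{-\ell}\eps V$. In phase $\ell$, as long as some $i\in N\setminus C$ has $\E f(i\mid R\cap C)\ge\max\{u_\ell,q_i\}$, we denote this expectation by $\phi_i$ and append $i$ to $C$. The agents appended in phase $\ell$ form the \emph{level} $N_\ell$, and for them we write $u(i)=u_\ell$. Let $C_{\prec i}$ be the set of agents appended before $i$, and let $C_{<\ell}$ be the union of the levels before $\ell$. For $i\in N_\ell$,
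\begin{equation}\label{eq:level}
\max\{u_\ell,q_i\}\le\phi_i\le\E f(i\mid R\cap C_{<\ell})\le2u_\ell .
\end{equation}
For $\ell=1$ the last inequality holds because $f(i)\le\eps V$. For $\ell>1$ it holds because $i$ was not appended in phase $\ell-1$, although the expectation is at least $q_i$.

Define the \emph{weight} of $S\subseteq C$ as $\omega(S)=\sum_{i\in S}x_iu(i)$. Submodularity and~\eqref{eq:level} give $F(S)\ge\omega(S)$, and $F(C)=\sum_{i\in C}x_i\phi_i\le2\omega(C)$. By Fact~\ref{fact:gap}, $\E f(T\cap C)\le2F(C)$. Moreover,
\[
\E f(T\setminus C)\le F(C)+\sum_{i\in N\setminus C}x_i(u_L+q_i)\le F(C)+\eps V+\tfrac12\E f(T).
\]
Adding these bounds gives $\frac12\E f(T)\le6\omega(C)+\eps V$. Therefore
\begin{equation}\label{eq:total}
\omega(C)=\Omega(V).
\end{equation}

For $M\subseteq C$ and $Y\subseteq N$, define the \emph{damage} that $Y$ does to $M$ as
\[
d(M,Y)=\sum_{i\in M}x_i\Big(\phi_i-\E f\big(i\mid(R\cap C_{\prec i})\cup Y\big)\Big).
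\]
Each term is nonnegative and nondecreasing in $Y$, and
\begin{equation}\label{eq:damage}
d(C,Y)=F(C)-\E f(R\cap C\mid Y)\le f(Y).
\end{equation}

Call $W\subseteq C$ \emph{stable} if $f(i:W)\ge u(i)/K$ for all $i\in W$. Subsets of stable sets are stable. For a downward-closed family $\cF$, let $Z(\cF)=\sum_{W\in\cF}x^W$. Our first lemma bounds this quantity within a level, and the second turns such bounds into a policy.

\begin{lemma}\label{lem:one}
Let $M\subseteq N_\ell$ and $Y\subseteq N\setminus M$. The downward-closed family
\[
\cF(M,Y)=\{W\subseteq M:\ f(i:W\cup Y)\ge u_\ell/2\text{ for all }i\in W\}
\]
satisfies $u_\ell\ln Z(\cF(M,Y))\ge\big(\omega(M)-2d(M,Y)\big)/8$.
\end{lemma}

\begin{lemma}\label{lem:many}
For each $\ell$ in a set $J$ of levels, let $\cF_\ell$ be a downward-closed family on $M_\ell\subseteq N_\ell$. Suppose that $M=\bigcup_\ell M_\ell$ has $\omega(M)\le2D\eps V$, and that $r\ge1$ satisfies $F(S)\ge r\,\omega(S)$ for all $S\subseteq M$. Let $\cF$ consist of the stable $W\subseteq M$ with $W\cap M_\ell\in\cF_\ell$ for all $\ell$, and put $\Delta=\sum_\ell\ln Z(\cF_\ell)-\ln Z(\cF)$. Then
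\[
16\,U\ \ge\ r\Big(\sum_{\ell\in J}u_\ell\big(\ln Z(\cF_\ell)-\Delta\big)-\frac{\omega(M)}{16}\Big).
\]
\end{lemma}

The choice $r=1$ is always allowed. We first derive the upper bound, and prove the lemmas in Section~\ref{sec:lemmas}.

\subsection{The Upper Bound}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:sm}]
Let $M$ lie in one level, with $\omega(M)\le2\eps V$. All members of $\cF(M,\emptyset)$ are stable, so the two lemmas, with $\Delta=0$ and any admissible $r$, give
\begin{equation}\label{eq:onelevel}
U\ge r\,\omega(M)/256 .
\end{equation}
Each agent weighs at most $\eps V$. A level of weight above $\eps V$ therefore has a subset of weight in $(\eps V,2\eps V]$, and~\eqref{eq:onelevel} finishes the proof. So assume that every level weighs at most $\eps V$. The weight condition of Lemma~\ref{lem:many} then holds whenever $|J|\le D$. We also note that if $J$ lies within $m$ consecutive levels, then
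\begin{equation}\label{eq:spread}
x(M)\sum_{\ell\in J}u_\ell\le2^m\,\omega(M).
\end{equation}

Let $P_\ell$ minimize $F(P)-s\,\omega(P)$ over $P\subseteq N_\ell$, and call the agents of $N_\ell\setminus P_\ell$ \emph{rich}. Comparison with $\emptyset$ gives $F(P_\ell)\le s\,\omega(P_\ell)$. Divide the levels into \emph{windows} of $s$ consecutive levels, and the windows into \emph{bands} of $D$ consecutive levels; the last of each may be shorter. Let $Q_j$ be the union of the sets $P_\ell$ in window $j$. Call $i\in Q_j$ \emph{robust} if
\[
\Pr\big[f(i:R\cap Q_j)<u(i)/K\big]\le4^{-s},
\]
and \emph{fragile} otherwise. One of the three types has total weight at least $\omega(C)/3$.

\paragraph{Case 1: Rich agents.}
For $S\subseteq N_\ell\setminus P_\ell$, subadditivity and the choice of $P_\ell$ give $F(S)\ge F(P_\ell\cup S)-F(P_\ell)\ge s\,\omega(S)$. In some level the rich agents weigh at least $\omega(C)/(3L)$. Now~\eqref{eq:onelevel} with $r=s$ and~\eqref{eq:total} give $U=\Omega(sV/L)$.

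\paragraph{Case 2: Robust agents.}
In some window the set $M$ of robust agents has weight $\Omega(sV/L)$. Let $\cF_\ell$ consist of all subsets of $M_\ell=M\cap N_\ell$, so that $\ln Z(\cF_\ell)\ge x(M_\ell)/2$. Then $e^{-\Delta}$ is the probability that a subset of $M$ with independent marginals $x_i/(1+x_i)$ is stable. This is at least the probability that $R\cap M$ is stable.

For $i\in M$, the event that $i\notin R$ or $f(i:R\cap M)\ge u(i)/K$ is decreasing and has probability at least $1-4^{-s}x_i$. Fact~\ref{fact:harris} gives $\Delta\le2\cdot4^{-s}x(M)$. By~\eqref{eq:spread}, $\Delta\sum_\ell u_\ell\le2^{1-s}\omega(M)$. Lemma~\ref{lem:many} yields $U=\Omega(\omega(M))=\Omega(sV/L)$.

\paragraph{Case 3: Fragile agents.}
Fix a band. For each of its windows $j$, let $H_j$ be the union of $4^s$ independent copies of $R\cap Q_j$. Then $\E f(H_j)\le4^ss\,\omega(Q_j)$. Call $i\in Q_j$ \emph{spanned} if $f(i\mid H_j)<u(i)/K$. A fragile agent is spanned with probability at least $1-1/e\ge1/2$. Among the levels of window $j$, take the one whose spanned agents weigh most, and let $G_j$ be the set of these agents. If $\omega_j$ is the weight of the fragile agents in the window, then $\E\,\omega(G_j)\ge\omega_j/(2s)$.

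Now pick each window of the band independently with probability $\theta=8^{-s}$. Let $Y$ be the union of $H_k$ over picked windows $k$, and let $Y_j$ be the same union without $k=j$. Fix all these random choices. We apply Lemma~\ref{lem:many} to the families $\cF(G_j,Y_j)$ of the picked windows, so $M$ is the union of their sets $G_j$. We claim that
\begin{equation}\label{eq:delta}
\Delta=O(D4^{-D})\,x(M).
\end{equation}

Let $W$ be a union of sets $W_j\in\cF(G_j,Y_j)$. We show that few deletions make $W$ stable. Fix a picked $j$, let $u$ be the threshold of the level of $G_j$, and let $u_{\max}$ be the largest threshold in the band. Every agent of $W\setminus W_j$ is spanned by a subset of $Y_j$. So for all $X\subseteq W_j$,
\[
0\le\Phi(X):=f(W\setminus W_j\mid X\cup Y_j)\le|W|\,u_{\max}/K .
\]
Starting from $X=W_j$, repeatedly delete an agent $i\in X$ with $f(i:X\cup Y_j\cup(W\setminus W_j))<u/4$. Since $f(i:X\cup Y_j)\ge u/2$, each deletion raises $\Phi(X)$ by more than $u/4$. There are therefore at most $4|W|u_{\max}/(Ku)$ deletions. Do this separately for each $j$, always with the original $W$. By submodularity the set $W'$ of survivors is stable. In total at most $4\cdot2^D|W|/K$ agents are deleted, so $|W\setminus W'|\le\zeta|W'|$ with $\zeta=8\cdot4^{-D}$.

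Put $\lambda=\zeta^{-\zeta}$. Then $x^W\le(\lambda x)^{W'}(\zeta x)^{W\setminus W'}$, and summing over $W$ gives
\[
\prod_{j\text{ picked}}Z(\cF(G_j,Y_j))\le e^{\zeta x(M)}\sum_{W'\in\cF}(\lambda x)^{W'}\le e^{(\zeta+\lambda-1)x(M)}Z(\cF).
\]
For the last step, expand $\lambda x_i=x_i+(\lambda-1)x_i$ and use downward closure. This proves~\eqref{eq:delta}.

By~\eqref{eq:spread} and~\eqref{eq:delta}, $\Delta\sum_\ell u_\ell\le\omega(M)/32$ for large $n$. Lemmas~\ref{lem:one} and~\ref{lem:many} now give, for every outcome of the random choices,
\[
16\,U\ge\sum_{j\text{ picked}}\Big(\frac{\omega(G_j)}{32}-\frac{d(G_j,Y_j)}4\Big).
\]
Whether $j$ is picked is independent of $(G_j,Y_j)$. By~\eqref{eq:damage}, the sum of $d(G_j,Y_j)$ over all windows of the band is at most $f(Y)$. Also $\E f(Y)\le\theta\sum_j\E f(H_j)$. Taking expectations and then summing over all bands, we obtain
\[
16\lceil L/D\rceil\,U\ \ge\ \theta\Big(\frac{\omega(C)}{192\,s}-\frac{\theta\,4^ss\,\omega(C)}4\Big)=\Omega\Big(\frac{\theta V}s\Big).
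\]
Since $D\theta/s=2^s\ge s$, again $U=\Omega(sV/L)$.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:one} and~\ref{lem:many}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
For $S\subseteq M$ let $f'(S)=\E f(S\mid(R\cap C_{<\ell})\cup Y)$. By~\eqref{eq:level}, $f'(S)\le2u_\ell|S|$. Adding the agents of $R\cap M$ in the order of $C$ shows that $\E f'(R\cap M)\ge\omega(M)-d(M,Y)$.

Let $G$ maximize $f'(G)-u_\ell|G|/2$ over $G\subseteq R\cap M$. For $i\in G$ we have $f(i:G\cup Y)\ge f'(i:G)\ge u_\ell/2$, so $G\in\cF(M,Y)$. Moreover,
\[
2u_\ell\,\E|G|\ge\E f'(G)\ge\E f'(R\cap M)-\tfrac12\omega(M)\ge\tfrac12\omega(M)-d(M,Y).
\]
Finally, $Z(\cF(M,Y))$ is the expected number of members of the family contained in $R$. It is therefore at least $\E\,2^{|G|}\ge e^{\E|G|/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:many}]
We first select online a set $W\in\cF$ with distribution $x^W/Z(\cF)$. For $S\subseteq[t-1]$, let $Z_t(S)$ be the sum of $x^X$ over all $X\subseteq\{t,\dots,n\}$ with $S\cup X\in\cF$. If $S$ has been selected before agent $t\in M$ arrives, he should be selected with probability $x_tZ_{t+1}(S\cup t)/Z_t(S)$. By downward closure this is at most $x_t\le p_t$, so it can be realized by selecting only active agents.

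For $\ell\in J$, Jensen's inequality gives
\[
e^{-4\E|W\cap M_\ell|}\le\E\,e^{-4|W\cap M_\ell|}\le\frac{\prod_{k\ne\ell}Z(\cF_k)}{Z(\cF)}\prod_{i\in M_\ell}(1+e^{-4}x_i)\le\frac{e^{\Delta+x(M_\ell)/32}}{Z(\cF_\ell)}.
\]

Let $\alpha_i=Kc_i/u(i)$. Since $c_i=16q_i^2/V$ and $q_i\le2u(i)$, we have $\alpha_i\le64Ku(i)/V$. Hence every $\alpha_i$, and also $\sum_{i\in M}x_i\alpha_i$, is $O(KD\eps)=o(1)$. The policy hires a selected agent $i$ at share $\alpha_i$ unless the shares of previously selected agents sum to more than $1/4$. The hired set $W'\subseteq W$ is stable, so the policy is safe. Its total share is at most $1/2$. By Markov's inequality, agent $t$ is selected but not hired with probability at most $x_t/128$. Thus
\begin{equation}\label{eq:count}
4\,\E|W'\cap M_\ell|\ge\ln Z(\cF_\ell)-\Delta-x(M_\ell)/16 .
\end{equation}

To pass from counts to value we decouple, as in~\cite{BSZ}. Let $y_t\le x_t$ be the probability that $t$ is hired, given the history before his arrival. Given the entire run, let $\tilde W$ contain each $t$ independently with probability $y_t$. By submodularity,
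\[
\E f(\tilde W)\le\E f(W')+\E\sum_ty_t\,f(t\mid W'\cap[t-1])=2\,\E f(W').
\]
We can generate $\tilde W$ by intersecting a fresh copy of $R$ with a set $S\subseteq M$ that contains each $t$ independently with probability $y_t/x_t$ (zero if $x_t=0$). So
\[
\E f(\tilde W)=\E F(S)\ge r\,\E\,\omega(S)=r\sum_\ell u_\ell\,\E|W'\cap M_\ell|.
\]
Combine these bounds with~\eqref{eq:count} and $U\ge\frac12\E f(W')$.
\end{proof}

\subsection{The Lower Bound}

In the instance below, a late hire may leave an early one with a marginal contribution that is positive but too small for his share. Allowing this small remainder lets us use a tree with very low branching.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:sm}]
Notation is local to this proof. Let $L$ be large, let $D=\lceil\log_2L\rceil$, and let $\beta$ be the power of two in $[16D,32D)$.

\paragraph{The instance.}
The ground set consists of the nodes at depths $1,\dots,L$ of the complete $\beta$-ary tree. A node $v$ at depth $\ell$ has weight $\omega_v=\beta^{-\ell}$, so each depth has total weight $1$. Divide the depths into bands of $D$ consecutive depths, and call the nodes in odd-numbered bands \emph{live}. The \emph{block} of a live node $v$ consists of $v$ and its descendants in the same band. It weighs at most $D\omega_v$.

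Identify the field $\mathbb F$ of order $\beta^L$ with $[\beta]^L$. Fix distinct elements $e_{s,j}\in\mathbb F$ for $1\le s\le L$ and $1\le j\le2^s$. At each live node $v$ there is an agent for each $(a,b)\in\mathbb F^2$, with cost $\omega_v^2/(2L)$, active with probability $|\mathbb F|^{-2}$. His \emph{target} $(s,j)$ is the node reached from $v$ by following the first $s$ symbols of $a+be_{s,j}$, if that depth exists. For uniform $(a,b)$ the targets are pairwise independent, and each is uniform among the descendants of $v$ at its distance.

The agent covers $v$ and the blocks of his live targets, and $f$ is the covered weight. Apart from $v$, he covers weight at most $D\omega_v\sum_{s\ge1}(2/\beta)^s\le\omega_v/4$. A live target outside the band of $v$ has $s>D$. So outside the block of $v$ he covers weight at most $8^{-D}\omega_v/4\le\omega_v/(2L)$.

Agents arrive node by node, deepest nodes first. There are at most $2\beta^{3L}$ of them, so we can take $L=\Omega(\log n/\log\log\log n)$.

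\paragraph{The prophet.}
Take one active agent at each live node that has one and is not covered by an active agent of a proper ancestor. The agent taken at $v$ has marginal contribution at least $\omega_v$, so the shares total at most $1/2$. Let $L'\ge L/2$ be the number of live depths. Live nodes with an active agent have expected weight at least $L'/2$. Nodes covered from a proper ancestor have expected weight at most $L'/4$. Hence $\OPT\ge L'/8\ge L/16$.

\paragraph{Safe policies.}
Call a hired agent at $v$ \emph{low-paid} if his share is below $\omega_v$. Say that $v$ is \emph{occupied} if it has such an agent, and let $o_v$ be the indicator of this event. A safe policy cannot hire an agent who has an occupied target $v$. Doing so would reduce the marginal contribution of the low-paid agent to at most $\omega_v/(2L)$, and he would require a share of at least $\omega_v$.

Let $P_v$ be the sum over $s\ge1$ of $2^s$ times the fraction of occupied nodes among the descendants of $v$ at distance $s$. This number is determined before the agents at $v$ arrive. The number of occupied targets of a uniform agent at $v$, counted with multiplicity, has mean $P_v$ and variance at most $P_v$. By Chebyshev's inequality, at most a $1/P_v$ fraction of the agents at $v$ can be hired. So $\Pr[o_v=1\mid P_v]\le1/P_v$.

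Put $\psi(z)=z/(1+z)$ and $\delta_v=\psi(2P_v+2o_v)-\psi(P_v)$. If $P_v\le1$ then $\delta_v\ge o_v/6$, and if $P_v>1$ then $\delta_v\ge1/(6P_v)$. Thus $\E\,o_v\le6\,\E\,\delta_v$. For an internal node $v$, the number $P_v$ is the average of $2P_{v'}+2o_{v'}$ over its children $v'$. By concavity,
\[
\omega_v\psi(P_v)\ge\sum_{v'}\omega_{v'}\,\psi(2P_{v'}+2o_{v'}).
\]
The sum $\sum_v\omega_v\delta_v$ therefore telescopes to at most $1$, and $\E\sum_v\omega_vo_v\le6$.

After the first low-paid hire at a node, the expected number of further active agents there is at most $1$. So the sum of $\omega_v$ over low-paid hires has expectation at most $12$. The same sum over the other hires is at most $1$ whenever the utility is positive. Every safe policy thus earns at most $\frac54\cdot13<17$.
\end{proof}

\section{Unrestricted Policies for XOS}\label{sec:xos}

\begin{theorem}\label{thm:xos}
For every instance with an XOS value function, some policy earns $\Omega(V\log\log n/\log^2n)$. There are such instances on which every policy earns $O(\OPT\log\log n/\log^2n)$.
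\end{theorem}

\subsection{The Upper Bound}

For a downward-closed family $\cF$, let $\rk_\cF(A)$ be the largest size of a member of $\cF$ contained in $A$. The next lemma is a weak form of Zhang's binary prophet inequality~\cite{Zhang}. Appendix~\ref{app:proofs} includes a short proof.

\begin{lemma}\label{lem:binary}
For $n\ge3$, some online algorithm selects a set $W\subseteq A$ with $W\in\cF$ and $\E|W|\ge\frac{\ln\ln n}{4\ln n}\,\E\rk_\cF(A)-n^{-2}$.
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:xos}]
By Observation~\ref{obs:single} we may apply Lemma~\ref{lem:shares} with $\eps=2^{-11}$. Let $L=\lceil\log_2n\rceil+10$ and $u_\ell=2^{-\ell}V$ for $1\le\ell\le L$. Let $\cF_\ell$ consist of the sets $W\subseteq N$ with $a(W)\le1/2$ for which some clause $h$ has $h_i\ge q_i+u_\ell$ for all $i\in W$. This family is downward closed.

Every $z\le V$ satisfies $z\le u_L+\sum_\ell u_\ell\one[z\ge u_\ell]$. Apply this to $z=h_i-q_i$ for $i\in T$, where $h$ is a clause with $h(T)=f(T)$. This gives
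\[
V/512\le\E[f(T)-q(T)]\le V/1024+\sum_\ell u_\ell\,\E\rk_{\cF_\ell}(A).
\]
Choose $\ell$ with $u_\ell\,\E\rk_{\cF_\ell}(A)\ge V/(1024L)$. Select $W\in\cF_\ell$ by Lemma~\ref{lem:binary}, and offer $a_i$ to each $i\in W$. By Observation~\ref{obs:potential}, some equilibrium has value at least $f(W)-q(W)\ge u_\ell|W|$. The principal keeps at least half of it.
\end{proof}

\subsection{The Lower Bound}

Let $L=2^\sigma$ be large, let $k=\lfloor L/(36\sigma)\rfloor$, and let $p=L^{-8}$. Consider a tree of depth $L$ in which each node at depth $\ell-1$ has $2^{L4^\ell/2}$ children. It has at most $2^{L4^j}$ nodes at depth $j$.

The agents form layers $\ell=1,\dots,L$, and layer $L$ arrives first. An agent of layer $\ell$ is specified by a \emph{position} in $[k4^\ell]$ and, for each $s=0,\dots,\min\{\ell-1,\sigma\}$, a \emph{symbol} from an alphabet of size $r_s=L^4\,2^{L/2^s}$. He has weight $\omega_i=4^{-\ell}$ and cost $\omega_i^2/(2kL)$, and is active with probability $p$. There are at most $2^{5L}$ agents, so we can take $L=\Theta(\log n)$.

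A \emph{code} assigns a symbol $H_{\ell,s,m}(v)\in[r_s]$ to every layer $\ell$, index $s$, position $m$ and node $v$ at depth $\ell-s$. The \emph{codeword} $C(v)$ of a node at depth $\ell$ contains one agent of layer $\ell$ for each position $m$. This agent's symbol $s$ is $H_{\ell,s,m}(v')$, where $v'$ is the ancestor of $v$ at distance $s$. Every codeword has weight $k$. For a leaf $z$ with path $z_1,\dots,z_L=z$, let $\Gamma(z)=\bigcup_\ell C(z_\ell)$. The value function is the XOS function
\[
f(S)=\max_z\ \omega(S\cap\Gamma(z)).
\]

Let $Y$ be a set of agents in layer $\ell$, and let $v$ be a node at depth $\ell-s$. Position $m$ \emph{agrees} with $v$ if some agent of $Y$ at that position has symbol $s$ equal to $H_{\ell,s,m}(v)$. We say that $Y$ \emph{nominates} $v$ if at least $t_{\ell,s}=2\cdot4^\ell2^{-s}$ positions agree with $v$.

\begin{lemma}\label{lem:code}
There is a code with the following properties.
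\begin{enumerate}[nosep]
\item For all $\ell$ and $s$, every set of at most $L^24^\ell$ agents in layer $\ell$ nominates fewer than $7L^4$ nodes at depth $\ell-s$.
\item With probability at least $1/2$, some leaf $z$ has $\Gamma(z)\subseteq A$.
\end{enumerate}
\end{lemma}

We first show how the lemma gives the lower bound.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:xos}]
The team $\Gamma(z)$ has value $kL$, and each member $i$ has marginal contribution $\omega_i$. Its shares sum to $1/2$, so property~2 gives $\OPT\ge kL/4=\Omega(\log^2n/\log\log n)$. We show that every policy earns at most $9$.

Call an active agent $i$ \emph{recruited} if $\alpha_i\ge\omega_i/(2kL)$ and the offers up to and including his sum to at most $1$. Let $Y$ be the set of recruited agents. A marginal contribution never exceeds the agent's weight, so whenever the utility is positive, all working agents are recruited. Thus the utility is at most $f(Y)$. Also $\omega(Y)\le2kL\le L^2$, so property~1 applies to the recruits of every layer.

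A node becomes \emph{nominated} as soon as the current recruits of some layer nominate it. At most $L(\sigma+1)\cdot7L^4\le L^6$ nodes are ever nominated. Call an agent \emph{predicted} if he belongs to the codeword of a node that was nominated before his arrival, or of an ancestor of such a node. The predicted agents have total weight at most $L^6\cdot kL\le L^8$. Whether an agent is predicted is determined before his activity is revealed. So the weight $X$ of the active predicted agents satisfies $\E X\le pL^8=1$.

Fix the run and a leaf $z$. Let $j$ be the largest depth at which $z_j$ is ever nominated, or $0$ if there is none. We bound $\omega(Y\cap C(z_\ell))$ for each $\ell$.
\begin{itemize}[nosep]
\item If $\ell<j$, then $z_j$ is nominated before layer $\ell$ arrives, so all of $C(z_\ell)$ is predicted.
\item If $\ell=j$, then $z_j$ is nominated by the time $t_{j,0}$ members of $C(z_j)$ are recruited. So the unpredicted recruits in $C(z_j)$ weigh at most $2$.
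\item If $\ell>j$, let $s=\min\{\ell-j-1,\sigma\}$. The node $z_{\ell-s}$ is never nominated, and each recruit in $C(z_\ell)$ supplies a distinct position agreeing with it. So $\omega(Y\cap C(z_\ell))<2^{1-s}$.
\end{itemize}
The bounds in the last case sum to at most $4+L\,2^{1-\sigma}=6$. Hence $\omega(Y\cap\Gamma(z))\le X+8$ for every leaf $z$, and $\E f(Y)\le9$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:code}]
Choose all symbols $H_{\ell,s,m}(v)$ independently and uniformly. For property~1, fix $\ell$, $s$ and $Y$, and put $j=\ell-s$ and $t=t_{\ell,s}$. For a given node, positions agree independently, with probabilities summing to at most $|Y|/r_s$. Since $e|Y|/t\le L^4$, the node is nominated with probability at most
\[
\Big(\frac{e|Y|}{t\,r_s}\Big)^t\le2^{-tL/2^s}=2^{-2L4^j}.
\]
Different nodes at depth $j$ are nominated independently. As $4^j\ge4^\ell/L^2$, the probability that at least $7L^4$ of them are nominated is at most $(2^{-L4^j})^{7L^4}\le2^{-7L^34^\ell}$. There are at most $2^{6L^34^\ell}$ choices of $Y$. By a union bound over $Y$, $\ell$ and $s$, property~1 fails with probability $o(1)$.

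For property~2, group together the agents of a layer who differ only in symbol $0$. Each group has $r_0\ge2^L$ members. By a Chernoff bound, with probability $1-o(1)$ at least a $p/2$ fraction of every group is active. Fix such a set $A$ and all symbols with $s\ge1$, and descend from the root. At step $\ell$, each child of the current node has a fully active codeword independently, with probability at least
\[
(p/2)^{k4^\ell}\ge2^{-9\sigma k4^\ell}\ge2^{-L4^\ell/4}.
\]
So the descent fails at this step with probability at most $\exp(-2^{L4^\ell/4})$. Over the choice of both the code and $A$, it reaches a leaf with probability $1-o(1)$. By Markov's inequality, all but an $o(1)$ fraction of codes have property~2.
\end{proof}

\section{Polynomial Ratios: Subadditive and Safe XOS}\label{sec:poly}

We complete Table~\ref{tab:main}, starting with unrestricted policies.

\begin{proposition}\label{prop:sa}
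For every instance with a subadditive value function, some policy earns at least $V/(28\lceil\sqrt n\rceil)$. There are such instances on which every policy earns $O(\OPT/\sqrt n)$.
\end{proposition}

\begin{proof}
Let $t=\lceil\sqrt n\rceil$ and $S=S^*\cap N(4B)$. Each member of $S$ has marginal contribution at most $4B$ in $S^*$, so feasibility gives $c(S)\le4B$. Partition the agents into $t$ groups of size at most $t$. Choose a uniform group $Q$, and offer $1/(2t)$ to each of its active members. By Observation~\ref{obs:potential}, some equilibrium has value at least $f(S\cap Q)-2t\,c(S\cap Q)$. By subadditivity and Lemma~\ref{lem:light}, the policy earns at least $(V-5B-8tB)/(2t)$. Let $U$ be the larger of its utility and that of Observation~\ref{obs:single}. Then $V\le(18t+10)U\le28tU$.

For the lower bound, let $m=\lfloor n/64\rfloor\ge4$ and form $32m$ pairs of agents. The first member of each pair is always active, and the second is active with probability $1/16$. All first members arrive before all second members. Every cost is $1/(4m)$, and
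\[
f(S)=\one[S\ne\emptyset]+\one[S\text{ contains at least }m\text{ pairs}]+|S|/\sqrt m .
\]
The first two terms sum to a number in $[1,2]$ on nonempty sets, so $f$ is subadditive. By Chebyshev's inequality, at least $m$ pairs are active with probability at least $1/2$. A team of exactly $m$ pairs has total share at most $1/2$, so $\OPT\ge\sqrt m/2$.

Marginal contributions are at most $2$, so a working agent needs a share of at least $1/(8m)$. If more than $8m$ first members receive such a share, the utility is nonpositive. Otherwise the number of their active partners has mean and variance at most $m/2$, so it reaches $m$ with probability at most $2/m$. This event contributes at most $(2/m)(2+64\sqrt m)=O(1)$. Outside it, the members of any working set of size at least two have marginal contribution $1/\sqrt m$. At most $4\sqrt m$ such agents can be paid, so the value is at most $5$.
\end{proof}

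For safe policies, a symmetric XOS function already makes it impossible to build a team.

\begin{proposition}\label{prop:linear}
For every instance with a subadditive value function, some safe policy earns at least $V/(2n)$. There are XOS instances on which every safe policy earns $O(\OPT/n)$.
\end{proposition}

\begin{proof}
Subadditivity gives $V\le nB$, so the upper bound follows from Observation~\ref{obs:single}. For the lower bound, let $p_i=1/2$, let $c_i=1/(2n)$, and let $f(S)=\max\{2,|S|\}$ for $S\ne\emptyset$. This is the maximum of the clauses $|S|$ and $2\cdot\one[i\in S]$. Hiring all active agents when there are at least three shows that $\OPT\ge n/4-1$. In a team of two, both marginal contributions are zero. A safe policy therefore never hires a second agent, since all later agents may be inactive. It earns at most $2$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AHT} G.~Aharoni, M.~Hoefer, and I.~Talgam-Cohen. Welfare and beyond in multi-agent contracts. arXiv preprint, April 2025.

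\bibitem{ABELS} A.~Albanese, J.~Bl\"omer, J.~Edmonds, M.~Luby, and M.~Sudan. Priority encoding transmission. \emph{IEEE Transactions on Information Theory}, 42(6), 1996.

\bibitem{ANN} M.~R. Aminian, R.~Niazadeh, and P.~Nuti. Stationary online contention resolution schemes. Preprint, 2026.

\bibitem{BFNW} M.~Babaioff, M.~Feldman, N.~Nisan, and E.~Winter. Combinatorial agency. \emph{Journal of Economic Theory}, 147(3), 2012.

\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{BSZ} D.~Bradac, S.~Singla, and G.~Zuzic. (Near) optimal adaptivity gaps for stochastic multi-value probing. In \emph{APPROX/RANDOM}, 2019.

\bibitem{CCPV} G.~Calinescu, C.~Chekuri, M.~P\'al, and J.~Vondr\'ak. Maximizing a submodular set function subject to a matroid constraint. In \emph{IPCO}, 2007.

\bibitem{DDPP} R.~Deo-Campo Vuong, S.~Dughmi, N.~Patel, and A.~Prasad. On supermodular contracts and dense subgraphs. In \emph{SODA}, 2024.

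\bibitem{DEFK} P.~D\"utting, T.~Ezra, M.~Feldman, and T.~Kesselheim. Multi-agent contracts. In \emph{STOC}, 2023.

\bibitem{DFGK} P.~D\"utting, M.~Feldman, Y.~Gal-Tzur, and T.~Kesselheim. Online multi-agent contracts. arXiv:2608.18241, 2026.

\bibitem{FGPS} M.~Feldman, Y.~Gal-Tzur, T.~Ponitka, and M.~Schlesinger. Budget-feasible contracts. arXiv:2504.01773, 2025.

\bibitem{FSZ} M.~Feldman, O.~Svensson, and R.~Zenklusen. Online contention resolution schemes. In \emph{SODA}, 2016.

\bibitem{FY} S.~Fujishige and Z.~Yang. A note on Kelso and Crawford's gross substitutes condition. \emph{Mathematics of Operations Research}, 28(3), 2003.

\bibitem{GHKSV} O.~G\"obel, M.~Hoefer, T.~Kesselheim, T.~Schleiden, and B.~V\"ocking. Online independent set beyond the worst-case: Secretaries, prophets, and periods. In \emph{ICALP}, 2014.

\bibitem{GS} F.~Gul and E.~Stacchetti. The English auction with differentiated commodities. \emph{Journal of Economic Theory}, 92(1), 2000.

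\bibitem{JVV} M.~Jerrum, L.~Valiant, and V.~Vazirani. Random generation of combinatorial structures from a uniform distribution. \emph{Theoretical Computer Science}, 43, 1986.

\bibitem{Rub} A.~Rubinstein. Beyond matroids: Secretary problem and prophet inequality with general constraints. In \emph{STOC}, 2016.

\bibitem{RS17} A.~Rubinstein and S.~Singla. Combinatorial prophet inequalities. In \emph{SODA}, 2017.

\bibitem{RS26} A.~Rubinstein and S.~Singla. Secretary, prophet, and stochastic probing via big-decisions-first. arXiv:2604.00437, 2026.

\bibitem{SC} E.~Samuel-Cahn. Comparison of threshold stop rules and maximum for independent nonnegative random variables. \emph{Annals of Probability}, 12, 1984.

\bibitem{Zhang} H.~Zhang. Tight bounds for downward-closed prophet and secretary problems. arXiv:2611.16880, 2026.

\end{thebibliography}

\appendix

\section{Standard Definitions and Facts}\label{app:facts}

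A value function $f$ is:
\begin{enumerate}[nosep]
\item \emph{Subadditive} if $f(S\cup T)\le f(S)+f(T)$ for all $S,T$.
\item \emph{XOS} if it is a maximum of finitely many nonnegative additive functions, called \emph{clauses}.
\item \emph{Submodular} if $f(i:S)\ge f(i:T)$ whenever $S\subseteq T$. An example is a \emph{coverage} function, the total weight of the union of sets associated with the agents.
\item \emph{Gross substitutes} if for all $S,T$ and $i\in S\setminus T$ there is $X\subseteq T\setminus S$ with $|X|\le1$ and
\[
f(S)+f(T)\le f((S\setminus i)\cup X)+f((T\cup i)\setminus X).
\]
This is equivalent to the usual definition through prices~\cite{FY}.
\end{enumerate}

\begin{fact}[\cite{DEFK}]\label{fact:marginals}
If $f$ is XOS and $S\subseteq T$, then $\sum_{i\in S}f(i:T)\le f(S)$.
\end{fact}

\begin{fact}[\cite{SC}]\label{fact:prophet}
For independent nonnegative random variables revealed in order, some stopping rule obtains at least half the expected maximum.
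\end{fact}

In the remaining facts, $R$ contains each element $i$ independently with probability $y_i$.

\begin{fact}[Efron--Stein; see~\cite{BLM}]\label{fact:es}
Every real function $X$ satisfies $\mathrm{Var}\,X(R)\le\E\sum_i(X(R)-X(R\setminus i))^2$.
\end{fact}

\begin{fact}[Harris; see~\cite{BLM}]\label{fact:harris}
Nonnegative nonincreasing functions $X_1,\dots,X_m$ satisfy $\E\prod_jX_j(R)\ge\prod_j\E X_j(R)$.
\end{fact}

\begin{fact}[Correlation gap~\cite{CCPV}]\label{fact:gap}
If $f$ is monotone and submodular and $S$ is any random set with marginals $y$, then $\E f(R)\ge(1-1/e)\,\E f(S)$.
\end{fact}

\begin{fact}[\cite{FSZ}]\label{fact:ocrs}
Let $2y$ lie in the convex hull of the independent sets $\cI$ of a matroid. There is a downward-closed family $\cF\subseteq\cI$ such that every $i$ with $y_i>0$ is \emph{selectable} with probability at least $1/2$. Here $i$ is selectable if $I\cup i\in\cF$ for all $I\in\cF$ with $I\subseteq R\setminus i$.
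\end{fact}

\section{For Completeness: Lemmas~\ref{lem:matroid} and~\ref{lem:binary}}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:matroid}]
An exchange preserves the total price of the two sets. So when the exchange property is applied to two demanded sets, both resulting sets are demanded.

First, if $D,D'$ are demanded and $|D|<|D'|$, then $D\cup j$ is demanded for some $j\in D'\setminus D$. Indeed, exchange any $j\in D'\setminus D$. Either $D\cup j$ is demanded, or we can replace $j$ in $D'$ by an element of $D\setminus D'$. The latter keeps $|D'|$ and shrinks $D'\setminus D$, so the claim follows by induction.

Now let $I,J$ be subsets of demanded sets with $|I|<|J|$. Choose demanded sets $D\supseteq I$ and $D'\supseteq J$ with the smallest symmetric difference. Exchanging an element of $D\setminus(D'\cup I)$ would give a demanded superset of $I$ closer to $D'$. Hence $D\setminus D'\subseteq I\setminus J$, and symmetrically $D'\setminus D\subseteq J\setminus I$. If $D$ contains an element of $J\setminus I$, that element extends $I$. Otherwise $D'\setminus D=J\setminus I$, so $|D'|>|D|$, and the first claim supplies an element of $J\setminus I$ that extends $I$.
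\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:binary}]
Let $\lambda=\ln n$. For $S\subseteq[t-1]$, let $Z_t(S)$ be the sum of $(\lambda p)^X$ over all $X\subseteq\{t,\dots,n\}$ with $S\cup X\in\cF$. If $S$ has been selected before time $t$, put $\gamma_t=Z_{t+1}(S\cup t)/Z_{t+1}(S)\in[0,1]$. Select $t$ if it is active and $\gamma_t\ge n^{-3}$. This keeps the selected set in $\cF$.

Since $Z_t(S)=(1+\lambda p_t\gamma_t)Z_{t+1}(S)$ and $Z_{n+1}(W)=1$,
\[
\ln Z_1(\emptyset)=\sum_t\ln(1+\lambda p_t\gamma_t)+\sum_{t\in W}\ln\frac1{\gamma_t}\le\frac\lambda{n^2}+\lambda\sum_tp_t\one[\gamma_t\ge n^{-3}]+3\lambda|W|.
\]
The number $\gamma_t$ is determined before $t$ arrives, so the right side has expectation $\lambda n^{-2}+4\lambda\,\E|W|$. On the other hand,
\[
Z_1(\emptyset)=\E\sum_{X\subseteq A,\,X\in\cF}\lambda^{|X|}\ge\E(1+\lambda)^{\rk_\cF(A)}\ge\lambda^{\E\rk_\cF(A)}.
\]
Taking logarithms completes the proof.
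\end{proof}

\end{document}
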